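\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{THEO}{Theorem}[section]
\newtheorem{PROP}[THEO]{Proposition}
\newtheorem{CORO}[THEO]{Corollary}
\newtheorem{LEMM}[THEO]{Lemma}
\theoremstyle{definition}
\newtheorem{DEFI}[THEO]{Definition}
\newtheorem{REMA}[THEO]{Remark}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\CC{\mathcal{C}}
\def\eps{\varepsilon}
\def\dens{\operatorname{dens}}
\def\conv{\operatorname{conv}}
\def\osc{\operatorname{osc}}
\def\dist{\operatorname{dist}}
\def\nonSN{\operatorname{non}(\mathcal{SN})}
\def\covM{\operatorname{cov}(\mathcal{M})}
\def\cat{{}^\frown}

\title{Banach spaces with the weak Lebesgue property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Banach spaces in which all Riemann integrable functions on $[0,1]$ are weakly continuous almost everywhere, that is, the spaces with the weak Lebesgue property. We characterize the separable ones by the absence of a certain kind of dyadic tree. We prove that the weak Lebesgue property is a three-space property, that for separable spaces of nontrivial type it is equivalent to the separability of the dual, and that it does not pass from $X$ to $L^p([0,1],X)$ for any $1\le p<\infty$. We also show that a superreflexive space has the property exactly when its density character is smaller than $\nonSN$. These results answer questions of Mart\'inez-Cervantes and Rodr\'iguez.
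\end{abstract}

\maketitle

\section{Introduction}

Lebesgue's criterion for Riemann integrability does not extend to functions with values in a Banach space. Graves \cite{Graves} found a Riemann integrable function without points of continuity, and Alexiewicz and Orlicz \cite{AO} found one, with values in $C[0,1]$, without points of weak continuity. One says that $X$ has the \emph{Lebesgue property} (LP) if all Riemann integrable functions $f\colon[0,1]\to X$ are continuous almost everywhere (a.e.), and the \emph{weak Lebesgue property} (WLP), introduced in \cite{Wang}, if they are all weakly continuous a.e. The spaces with the LP were characterized by Pizzotti \cite{Pizzotti} and, independently, by Gaebler and Sar\i\ \cite{GS}. This paper deals with the remaining problem:
\begin{enumerate}
\item[] \textit{Describe the Banach spaces with the WLP in terms of their geometry.}
\end{enumerate}

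What is known so far consists of sufficient conditions and examples. Spaces with separable dual and $L^1[0,1]$ have the WLP \cite{WW}, and so does $L^1([0,1],X)$ if $X$ has the Radon-Nikod\'ym property and separable dual \cite{CRS}. The most complete study is due to Mart\'inez-Cervantes \cite{MC}. He proved that $\ell_1$-sums preserve the WLP and that the James tree space fails it. He also proved that $c_0(\kappa)$, $\ell_p(\kappa)$ for $1<p<\infty$, and $L^1$ of a probability have the WLP when their density character is below $\covM$, and fail it from $\nonSN$ on. These two cardinals can be different, and Rodr\'iguez \cite[Problem 3.2]{Rod} asked for which $\kappa$ the space $\ell_2(\kappa)$ has the WLP. The three-space problem for the WLP was raised in \cite{MC}, and solved there for reflexive subspaces of density character below $\covM$.

In Section 2 we solve the problem above for separable spaces. Such a space fails the WLP if and only if it contains a bounded dyadic tree whose convex combinations are bounded away from zero along the branches and whose averages across the tree tend to zero. It then admits a Riemann integrable function with no point of weak continuity at all (Theorem \ref{tree}). The proof goes through a criterion valid in every Banach space (Proposition \ref{criterion}), from which we also deduce that the WLP is a three-space property (Theorem \ref{threespace}).

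In Section 3 we show that, unless $X$ contains $\ell_1^n$'s uniformly, the oldest sufficient condition is also necessary: a separable space of nontrivial type has the WLP if and only if its dual is separable (Theorem \ref{type}). We then prove that $\nonSN$ is the exact threshold in the nonseparable results quoted above, and for all superreflexive spaces (Theorem \ref{small} and Corollary \ref{threshold}). In the last section we use both directions of the characterization to obtain a space $Z$ with an unconditional basis and the WLP such that $L^p([0,1],Z)$ fails the WLP for all $1\le p<\infty$ (Theorem \ref{bochner}).

\subsection*{Terminology and Preliminaries}

We work with real Banach spaces. We write $B_X$ for the closed unit ball of $X$ and $\dens(X)$ for its density character. The space $X$ has \emph{nontrivial type} if there are $p>1$ and $C$ such that the average of $\|\sum_i\theta_ix_i\|$ over all signs $\theta_i=\pm1$ is at most $C(\sum_i\|x_i\|^p)^{1/p}$, for all finite families $(x_i)$ in $X$.

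Let $T$ be the set of finite sequences $s=(s(0),\dots,s(|s|-1))$ of zeros and ones, and let $T_n$ be the set of those of length $n$. We write $s\preceq u$ if $u$ extends $s$, and $s\cat u$ for concatenation. The set $\Delta$ of infinite sequences, or \emph{branches}, carries the product topology and the usual product probability $\nu$. For $t\in\Delta$, the node $t|n$ is its initial segment of length $n$, and $[s]=\{t\in\Delta: t||s|=s\}$. For a node or a branch we put $a(s)=\sum_i s(i)2^{-i-1}$. The map $a\colon\Delta\to[0,1]$ is onto, is one-to-one outside a countable set, and sends $\nu$ to Lebesgue measure. The open intervals $I_s=(a(s),a(s)+2^{-|s|})$ satisfy $a(t)\in\overline{I_{t|n}}$ for all $t$ and $n$.

For a bounded function $f\colon[0,1]\to X$ let
\[
o_m(f)=\sup_{b_s,c_s\in I_s}\Big\|2^{-m}\sum_{s\in T_m}\big(f(b_s)-f(c_s)\big)\Big\|
=\sup_{x^*\in B_{X^*}}2^{-m}\sum_{s\in T_m}\osc(x^*f,I_s).
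\]
This quantity is nonincreasing in $m$ and subadditive in $f$.

\begin{THEO}[see \cite{Gordon} and {\cite[Section 2]{GS}}]\label{riemann}
A function $f\colon[0,1]\to X$ is Riemann integrable if and only if it is bounded and $o_m(f)\to0$.
\end{THEO}

In particular, a bounded function vanishing outside a closed null set is Riemann integrable. The next two theorems are used only in Section 3.

\begin{THEO}[\cite{Stegall}]\label{stegall}
If $X$ is separable and $X^*$ is not, there are $(x_s)_{s\in T}$ in $2B_X$ and $(x_t^*)_{t\in\Delta}$ in $B_{X^*}$ such that $|x_t^*(x_s)-\chi_{[s]}(t)|\le\frac14$ for all $s$ and $t$.
\end{THEO}

Let $T_{<h}=\bigcup_{n<h}T_n$. A map $\iota$ from $T$ or $T_{<h}$ into $T$ is a \emph{strong embedding} if $|\iota(s)|$ depends only on $|s|$ and $\iota(s)\cat i\preceq\iota(s\cat i)$ for $i=0,1$, whenever both sides are defined. A \emph{strong subtree} is the range of a strong embedding of $T$.

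\begin{THEO}[\cite{Milliken}]\label{milliken}
Let $h\in\N$. For every finite colouring of the strong embeddings of $T_{<h}$ there is a strong embedding $\iota$ of $T$ such that the maps $\iota\circ j$, where $j$ is a strong embedding of $T_{<h}$, all have the same colour.
\end{THEO}

Finally, a subset of $\R$ is \emph{strongly null} if, whatever the numbers $\eps_k>0$, it can be covered by intervals $J_k$ of length less than $\eps_k$. The least cardinality of a set without this property is $\nonSN$, and $\covM$ is the least number of meagre sets covering $\R$. One has $\aleph_1\le\covM\le\nonSN\le\mathfrak c$.

\section{A characterization of the weak Lebesgue property}

We first replace functions by families of convex sets. These are easier to perturb and to move from one space to another.

\begin{DEFI}
A \emph{null system} in $X$ is a family $\CC=(C_s)_{s\in T}$ of nonempty bounded absolutely convex subsets of $X$ such that $C_u\subseteq C_s$ whenever $s\preceq u$, and
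\[
\rho_m:=\sup\Big\{\Big\|2^{-m}\sum_{s\in T_m}x_s\Big\|: x_s\in C_s\Big\}\longrightarrow0 .
\]
For $x^*\in X^*$, $s\in T$ and $t\in\Delta$ we put
\[
h_s(x^*)=\sup_{x\in C_s}x^*(x),\qquad h_t(x^*)=\inf_n h_{t|n}(x^*)=\lim_n h_{t|n}(x^*).
\]
The \emph{exceptional set} of $\CC$ is $E(\CC)=\{t\in\Delta: h_t\ne0\}$.
\end{DEFI}

Each $h_t$ is a continuous seminorm on $X^*$, and
\begin{equation}\label{dual}
\rho_m=\sup_{x^*\in B_{X^*}}\int_\Delta h_{t|m}(x^*)\,d\nu(t).
\end{equation}
Hence, for each fixed $x^*$, we have $h_t(x^*)=0$ for almost every $t$.

\begin{PROP}\label{criterion}
A Banach space $X$ has the WLP if and only if $E(\CC)$ is $\nu$-null for every null system $\CC$ in $X$.
\end{PROP}

\begin{proof}
Let $f\colon[0,1]\to X$ be Riemann integrable and put $C_s=\conv\{f(b)-f(c): b,c\in I_s\}$. Then $h_s(x^*)=\osc(x^*f,I_s)$ and $\rho_m=o_m(f)$, so $\CC=(C_s)$ is a null system. If $t\notin E(\CC)$ and $a(t)$ is not a dyadic rational, then $f$ is weakly continuous at $a(t)$. This shows that the condition is sufficient.

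Conversely, suppose that $X$ has the WLP and let $\CC$ be a null system. For each $t\in E(\CC)$ choose $x_t^*\in X^*$ and vectors $x_{t,n}\in C_{t|n}$ with $x_t^*(x_{t,n})>1$ for all $n$. Choose inductively pairwise disjoint Cantor sets $N_s\subseteq I_s$ of measure zero. Since $N_s$ has cardinality $\mathfrak c$, there is a function $f\colon[0,1]\to X$ which vanishes outside $\bigcup_sN_s$ and satisfies
\[
f(N_s)=\{0\}\cup\{x_{t,|s|}: t\in E(\CC)\cap[s]\}\subseteq C_s\qquad(s\in T).
\]
Fix $m$ and write $f=f_1+f_2$, where $f_1$ agrees with $f$ on the closed null set $\bigcup_{|u|<m}N_u$ and vanishes elsewhere. Then $f_1$ is Riemann integrable and $f_2(I_s)\subseteq C_s$ for $s\in T_m$. Thus $\lim_no_n(f)\le o_m(f_2)\le2\rho_m$ for every $m$, and $f$ is Riemann integrable.

If $t\in E(\CC)$, every interval $I_{t|n}$ contains a point where $x_t^*f>1$ and a point where $f=0$. So $f$ is not weakly continuous at $a(t)$. By the WLP the set $a(E(\CC))$ is null, and therefore so is $E(\CC)$.
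\end{proof}

The three-space property of the LP is proved in \cite{Pizzotti} by means of a norm continuous lifting, and the partial result \cite[Theorem 2.17]{MC} uses the same tool. With null systems no lifting is needed.

\begin{THEO}\label{threespace}
Let $Y$ be a closed subspace of a Banach space $X$. If $Y$ and $X/Y$ have the WLP, then $X$ has the WLP.
\end{THEO}

\begin{proof}
Let $Q\colon X\to X/Y$ be the quotient map and let $\CC=(C_s)$ be a null system in $X$. Then $Q\CC=(QC_s)$ is a null system in $X/Y$. The sets
\[
C'_s=Y\cap\big(C_s+2^{-|s|}B_X\big)
\]
form a null system $\CC'$ in $Y$, because its constants are at most $\rho_m+2^{-m}$. By Proposition \ref{criterion} it suffices to prove that $E(\CC)\subseteq E(Q\CC)\cup E(\CC')$.

Let $t\in E(\CC)\setminus E(Q\CC)$. Choose $x^*\in X^*$ and $x_n\in C_{t|n}$ with $x^*(x_n)>1$ for all $n$. Since $t\notin E(Q\CC)$, the sequence $(Qx_n)$ is weakly null. Mazur's theorem gives, for each $n$, a vector $z_n\in\conv\{x_j:j\ge n\}\subseteq C_{t|n}$ with $\|Qz_n\|<2^{-n}$. Take $y_n\in Y$ with $\|y_n-z_n\|<2^{-n}$. Then $y_n\in C'_{t|n}$ and $x^*(y_n)\ge1-2^{-n}\|x^*\|$, so $t\in E(\CC')$.
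\end{proof}

We now introduce the trees which are responsible for the failure of the WLP in separable spaces.

\begin{DEFI}
A bounded family $(x_s)_{s\in T}$ in $X$ is a \emph{Riemann tree} if:
\begin{enumerate}
\item[(R1)] there is $\eps>0$ such that $\|x\|\ge\eps$ whenever $t\in\Delta$ and $x\in\conv\{x_{t|n}:n\ge0\}$;
\item[(R2)] the numbers
\[
r_m=\sup\Big\{\Big\|2^{-m}\sum_{s\in T_m}\theta_sx_{u_s}\Big\|:\theta_s=\pm1,\ u_s\succeq s\Big\}
\]
tend to $0$.
\end{enumerate}
\end{DEFI}

By the Hahn-Banach theorem, (R1) means that for each $t\in\Delta$ there is $x_t^*\in B_{X^*}$ with $x_t^*(x_{t|n})\ge\eps$ for all $n$. Also,
\begin{equation}\label{rm}
r_m=\sup_{x^*\in B_{X^*}}2^{-m}\sum_{s\in T_m}\ \sup_{u\succeq s}|x^*(x_u)| .
\end{equation}
So $(r_m)$ is nonincreasing, and (R2) means that the absolutely convex hulls of the sets $\{x_u:u\succeq s\}$ form a null system.

The model is the canonical basis of the James tree space, for which $r_m=2^{-m/2}$. The implication (2)$\Rightarrow$(3) below is the argument used for that space in \cite[Theorem 2.3]{MC}. The converse is a counterpart for the weak topology of the result of Haydon, Odell and Pizzotti that the failure of the LP is witnessed by a function supported on the dyadic rationals (see \cite[Section 2]{GS}). The new difficulty is that the functional which detects the discontinuity varies from point to point.

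\begin{THEO}\label{tree}
For a separable Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ fails the WLP.
\item $X$ contains a Riemann tree.
\item There is a Riemann integrable function $f\colon[0,1]\to X$, vanishing outside the dyadic rationals, which is not weakly continuous at any point.
\end{enumerate}
\end{THEO}

\begin{proof}
(3)$\Rightarrow$(1) is clear.

(2)$\Rightarrow$(3). Let $(x_s)$ be a Riemann tree. Let $f$ take the value $x_s$ at the midpoint of $I_s$, for each $s$, and the value $0$ at all other points. Then $f(I_s)=\{0\}\cup\{x_u:u\succeq s\}$, so $o_m(f)\le2r_m$ and $f$ is Riemann integrable. For each $t\in\Delta$, the function $x_t^*f$ has oscillation at least $\eps$ on every $I_{t|n}$. Hence $f$ is not weakly continuous at $a(t)$.

(1)$\Rightarrow$(2). By Proposition \ref{criterion} there is a null system $\CC=(C_s)$ such that $E(\CC)$ is not null. We proceed in three steps.

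\emph{Step 1: a continuous choice of functionals.} With the weak$^*$ topology, $B_{X^*}$ is compact and metrizable and each $h_s$ is lower semicontinuous. Therefore
\[
R_\eps=\{(t,x^*)\in\Delta\times B_{X^*}: h_{t|n}(x^*)>\eps\text{ for all }n\}
\]
is a $G_\delta$ set. The projections of the sets $R_{1/k}$ to $\Delta$ are analytic and cover $E(\CC)$, so for some $\eps>0$ the projection of $R_\eps$ has positive measure. The Jankov-von Neumann uniformization theorem and Lusin's theorem (see \cite{Kechris}) give a compact set $K\subseteq\Delta$ with $\nu(K)>0$ and a weak$^*$ continuous map $t\mapsto x_t^*$ on $K$ such that $(t,x_t^*)\in R_\eps$ for all $t\in K$.

\emph{Step 2: from $K$ to $\Delta$.} Put $c=2/\nu(K)$. We construct clopen sets $U_s\subseteq\Delta$ such that $U_\emptyset=\Delta$, each $U_s$ is the disjoint union of $U_{s\cat0}$ and $U_{s\cat1}$, and
\[
U_s=\emptyset\quad\text{or}\quad\nu(U_s)<c\,\nu(K\cap[s]).
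\]
Suppose that $U_s$ has been defined and is nonempty. If one of the two sets $K\cap[s\cat i]$ is null, we assign all of $U_s$ to the other successor. Otherwise $U_s$ can be split so that both strict inequalities hold, since the measures of its clopen subsets are dense in $[0,\nu(U_s)]$.

For $\tau\in\Delta$ let $\varphi(\tau)$ be the branch $t$ such that $\tau\in U_{t|n}$ for all $n$. The map $\varphi$ is continuous and takes values in the closed set $K$. Moreover,
\begin{equation}\label{phi}
\nu(\varphi^{-1}[s])=\nu(U_s)\le c\,2^{-|s|}\qquad(s\in T).
\end{equation}
Put $z_\tau^*=x^*_{\varphi(\tau)}$.

\emph{Step 3: the tree.} Given $n$ and $\tau$, there is $y\in C_{\varphi(\tau)|n}$ with $z_\tau^*(y)>\eps$. For all $\tau'$ close to $\tau$ we have $\varphi(\tau')|n=\varphi(\tau)|n$ and $z_{\tau'}^*(y)>\eps$. By compactness there are integers $k_0<k_1<\cdots$ and vectors $y_u$, for $u\in\bigcup_nT_{k_n}$, with the following property: if $u\in T_{k_n}$, then $\varphi(\tau)|n$ is the same for all $\tau\in[u]$, and
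\[
y_u\in C_{\varphi(\tau)|n},\qquad z_\tau^*(y_u)>\eps\qquad(\tau\in[u]).
\]
For $k_n\le|v|<k_{n+1}$ put $x_v=y_{v|k_n}$. Then $z_\tau^*(x_{\tau|j})>\eps$ for all $\tau$ and all $j\ge k_0$. If $u\in T_{k_n}$, $v\succeq u$ and $\tau\in[u]$, then $x_v\in C_{\varphi(\tau)|n}$. So, by \eqref{phi} and \eqref{dual}, every $x^*\in B_{X^*}$ satisfies
\[
2^{-k_n}\sum_{u\in T_{k_n}}\sup_{v\succeq u}|x^*(x_v)|\le\int_\Delta h_{\varphi(\tau)|n}(x^*)\,d\nu(\tau)\le c\rho_n .
\]
Fix $w\in T_{k_0}$. The family $(x_{w\cat s})_{s\in T}$ is contained in $C_\emptyset$ and satisfies (R1). By \eqref{rm} it also satisfies $r_{k_n-k_0}\le2^{k_0}c\rho_n$. Hence it is a Riemann tree.
\end{proof}

\begin{CORO}
A separable Banach space $X$ has the WLP if and only if every Riemann integrable function $f\colon[0,1]\to X$ has at least one point of weak continuity.
\end{CORO}

\begin{REMA}
Separability was used only in (1)$\Rightarrow$(2), and there it cannot be omitted. The space $\ell_2(\mathfrak c)$ fails the WLP by \cite[Theorem 2.8]{MC}, but it contains no Riemann tree because its separable subspaces have the WLP.
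\end{REMA}

In our applications the trees will branch faster than $T$, and the next lemma allows for this. Let $q_n=1+2+\dots+n$, with $q_0=0$, and let $D=\bigcup_{n\ge0}T_{q_n}$. The immediate successors in $D$ of a node $\sigma\in T_{q_{n-1}}$ are the nodes $\sigma\cat b$ with $b\in T_n$.

\begin{LEMM}\label{blocks}
Let $(y_\sigma)_{\sigma\in D}$ be a bounded family in $X$. Suppose that there are $\eps>0$ and $\delta_n\to0$ such that:
\begin{enumerate}
\item[(a)] $\|y\|\ge\eps$ whenever $t\in\Delta$ and $y\in\conv\{y_{t|q_n}:n\ge0\}$;
\item[(b)] $\|\sum_{b\in T_n}\theta_by_{u_b}\|\le\delta_n2^n$ whenever $\sigma\in T_{q_{n-1}}$, $\theta_b=\pm1$ and $\sigma\cat b\preceq u_b\in D$.
\end{enumerate}
Then $X$ contains a Riemann tree.
\end{LEMM}

\begin{proof}
Put $x_s=y_\sigma$, where $\sigma$ is the longest initial segment of $s$ in $D$. Then (R1) follows from (a). Summing (b) over $\sigma\in T_{q_{n-1}}$ gives $r_{q_n}\le\delta_n$.
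\end{proof}

\section{The weak Lebesgue property and the size of the dual}

The spaces $\ell_1$ and $L^1[0,1]$ show that a separable space with the WLP may have nonseparable dual. We are going to prove that this cannot happen under nontrivial type. The idea of combining Theorem \ref{stegall} with Ramsey theory for trees appears in \cite{ADK}, and the telescoping argument below goes back to Brunel and Sucheston \cite{BS}.

A \emph{fork} is a pair $(u,v)$ of nodes of the same length such that $w\cat0\preceq u$ and $w\cat1\preceq v$ for some node $w$. Its \emph{range} is the interval of integers $[|w|,|u|]$. A strong embedding of $T$ maps the forks of $T$ onto the forks of its image, and two forks have disjoint ranges if and only if their images do.

\begin{LEMM}\label{forks}
Let $X$ have type $p>1$ with constant $C$, let $(x_s)_{s\in T}$ be a family in $2B_X$, and let $N=2^m$. Every strong subtree $S$ contains strong subtrees $S_1,\dots,S_N$ such that
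\[
\Big\|\sum_{i=1}^N\theta_i(x_{u_i}-x_{v_i})\Big\|\le8CN^{1/p}+6
\]
whenever $\theta_i=\pm1$, each $(u_i,v_i)$ is a fork in $S_i$, and these forks have pairwise disjoint ranges.
\end{LEMM}

\begin{proof}
We may assume that $S=T$. Write $T_m=\{s_1,\dots,s_N\}$. Let $V_i$ be the set of nodes $u\succeq s_i$ such that $|u|\equiv i\pmod N$ and $u(l)=0$ for all $l$ with $m\le l<|u|$ and $l\not\equiv i\pmod N$. This is a strong subtree. By a \emph{configuration} we mean a tuple $\gamma=(u_i,v_i)_{i\le N}$ of forks with pairwise disjoint ranges such that $(u_i,v_i)$ lies in $V_i$. Its \emph{pattern} is the order in which the $N$ ranges occur. For $\theta\in\{-1,0,1\}^N$ put
\[
\Phi(\gamma,\theta)=\Big\|\sum_{i=1}^N\theta_i(x_{u_i}-x_{v_i})\Big\|.
\]

Let $h=m+2N$. We claim that for each pattern $\pi$ there is a tuple $\gamma_\pi$ in $T_{<h}$ such that every configuration $\gamma$ of pattern $\pi$ equals $j(\gamma_\pi)$ for some strong embedding $j$ of $T_{<h}$. Let $L$ consist of $0,\dots,m-1$ and the $2N$ endpoints of the ranges of $\gamma$. The nodes of $\gamma$, and the longest common initial segment of any two of them, have lengths in $L$. So we can define, level by level, a strong embedding $j$ of $T_{<h}$ with set of lengths $L$ whose image contains these nodes. Indeed, the nodes of $\gamma$ which extend $j(s)\cat i$ agree up to the next length in $L$. We let $j(s\cat i)$ be their common initial segment of that length, or any extension of $j(s)\cat i$ of that length if there are no such nodes.

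The preimage under $j$ of a node is the sequence of its digits in the positions belonging to $L$. For $u_i$ and $v_i$, the first $m$ of these digits form $s_i$. At the left endpoint of the $i$-th range they are $0$ and $1$, respectively. All the others are $0$, because the endpoints of the $i'$-th range are congruent to $i'$ modulo $N$. Thus $j^{-1}(\gamma)$ depends only on $\pi$, and the claim follows.

Colour each strong embedding $j$ of $T_{<h}$ by the integer parts of the numbers $\Phi(j(\gamma_\pi),\theta)$, for all $\pi$ and $\theta$. Let $\iota$ be given by Theorem \ref{milliken}, put $S_i=\iota(V_i)$, and replace $x_s$ by $x_{\iota(s)}$. We now have
\begin{equation}\label{stable}
|\Phi(\gamma,\theta)-\Phi(\gamma',\theta)|\le1\quad\text{whenever $\gamma$ and $\gamma'$ have the same pattern},
\end{equation}
and we must bound $\Phi(\gamma,\theta)$ for all configurations $\gamma$ and all $\theta\in\{-1,1\}^N$.

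Fix $\gamma$, $\theta$ and $A\subseteq\{1,\dots,N\}$, and let $M=4N$. In each $V_i$ choose distinct nodes $w_i^0,\dots,w_i^M$ of the same length, in lexicographic order. We can do so in such a way that the ranges of the forks $(w_i^{l-1},w_i^l)$ lie in an interval $J_i$, where the $J_i$ are pairwise disjoint and ordered like the ranges of $\gamma$. For $1\le l\le M$ let $\gamma_l$ be the configuration whose $i$-th fork is $(w_i^0,w_i^1)$ if $i\in A$ and $(w_i^{l-1},w_i^l)$ if $i\notin A$. Each $\gamma_l$ has the pattern of $\gamma$. Averaging over $l$ and using \eqref{stable}, we get
\[
\Big\|\sum_{i\in A}\theta_i(x_{w_i^0}-x_{w_i^1})+\frac1M\sum_{i\notin A}\theta_i(x_{w_i^0}-x_{w_i^M})\Big\|\le\Phi(\gamma,\theta)+1 .
\]
The second term has norm at most $1$, and the first has norm $\Phi(\gamma_1,\theta\chi_A)$. Using \eqref{stable} again,
\[
\Phi(\gamma,\theta\chi_A)\le\Phi(\gamma,\theta)+3 .
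\]
Every other choice of signs has the form $\theta'=\theta\chi_A-\theta\chi_{A^c}$ for some $A$, so $\Phi(\gamma,\theta')\le2\Phi(\gamma,\theta)+6$. Finally, since $X$ has type $p$, we can choose $\theta$ with $\Phi(\gamma,\theta)\le4CN^{1/p}$.
\end{proof}

\begin{THEO}\label{type}
A separable Banach space of nontrivial type has the WLP if and only if its dual is separable.
\end{THEO}

\begin{proof}
Spaces with separable dual have the WLP, as we have recalled. Suppose that $X$ is separable, has type $p>1$ with constant $C$, and has nonseparable dual. Take $(x_s)$ and $(x_t^*)$ as in Theorem \ref{stegall}.

To each $\sigma\in D$ we attach a strong subtree $S_\sigma$ and a fork $(u_\sigma,v_\sigma)$ in $S_\sigma$. We start with $S_\emptyset=T$ and treat the nodes of $D$ one at a time, in order of nondecreasing length. When we reach $\sigma\in T_{q_{n-1}}$, the tree $S_\sigma$ is already defined. We choose in it a fork $(u_\sigma,v_\sigma)$ whose range lies above those of all the forks chosen before. Then we apply Lemma \ref{forks}, with $m=n$, to the strong subtree $\{u\in S_\sigma:u\succeq u_\sigma\}$. The resulting $2^n$ subtrees are the $S_{\sigma\cat b}$, for $b\in T_n$.

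We check that the vectors $y_\sigma=x_{u_\sigma}-x_{v_\sigma}$ satisfy the hypotheses of Lemma \ref{blocks}. For $\tau\in\Delta$, the nodes $u_{\tau|q_n}$ increase to a branch $t$, which passes through none of the nodes $v_{\tau|q_n}$. Hence $x_t^*(y_{\tau|q_n})\ge\frac12$ for all $n$, which gives (a). The fork attached to any node of $D$ extending $\sigma\cat b$ lies in $S_{\sigma\cat b}$, and distinct nodes have forks with disjoint ranges. So (b) holds with $\delta_n=2^{-n}(8C2^{n/p}+6)$. By Theorem \ref{tree}, $X$ fails the WLP.
\end{proof}

Since the WLP passes to closed subspaces, we obtain:

\begin{CORO}
Every Banach space of nontrivial type with the WLP is an Asplund space.
\end{CORO}

Nontrivial type alone does not give this conclusion. There are spaces of nontrivial type without the Radon-Nikod\'ym property (see \cite{PX} and \cite[Chapter 12]{PisierBook}), and their duals have nontrivial type and are not Asplund.

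We turn to nonseparable spaces. The cardinal $\covM$ enters \cite{MC} because the union of fewer than $\covM$ closed null sets is null. We can do better because the sets to be united are null at a common rate, by \eqref{dual}. The link between strongly null sets and bounded families of sequences that we use is classical (see \cite{Miller}).

\begin{LEMM}\label{guess}
Let $\CC$ be a null system in $X$ and let $G\subseteq X^*$ have cardinality less than $\nonSN$. Then, for almost every $t\in\Delta$, the seminorm $h_t$ vanishes on $G$.
\end{LEMM}

\begin{proof}
We may assume that $G\subseteq B_{X^*}$. Choose $m_k$ with $\rho_{m_k}\le4^{-k}$, and let $\mathcal A_k$ be the finite family of all subsets of $T_{m_k}$ with at most $2^{m_k-k}$ elements. By \eqref{dual}, for each $x^*\in G$ we have
\[
A_k(x^*):=\{s\in T_{m_k}:h_s(x^*)>2^{-k}\}\in\mathcal A_k .
\]
The product $P=\prod_k\mathcal A_k$ is compact, metrizable and zero-dimensional, so we may regard it as a subset of $\R$. Choose $\eps_k>0$ such that points of $P$ at distance less than $\eps_k$ have the same $k$-th coordinate.

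The set $H=\{(A_k(x^*))_k:x^*\in G\}$ is strongly null. Splitting $\N$ into infinitely many infinite sets, we find intervals $J_k$ of length less than $\eps_k$ such that each point of $H$ lies in infinitely many of them. Let $B_k\in\mathcal A_k$ be the common $k$-th coordinate of the points of $J_k\cap P$, or $B_k=\emptyset$ if there are no such points. By the Borel-Cantelli lemma, almost every $t$ satisfies $t|m_k\notin B_k$ for all large $k$. Take such a $t$ and any $x^*\in G$. Since $B_k=A_k(x^*)$ for infinitely many $k$, we have $h_t(x^*)\le h_{t|m_k}(x^*)\le2^{-k}$ for infinitely many $k$.
\end{proof}

Recall that $X$ is \emph{$L$-embedded} if there is a projection $P$ of $X^{**}$ onto $X$ with $\|z\|=\|Pz\|+\|z-Pz\|$ for all $z\in X^{**}$. Examples are the spaces $L^1(\lambda)$, the preduals of von Neumann algebras, and the Hardy space $H^1$ (see \cite[Chapter IV]{HWW}). In the second part of the next proof we enlarge a sum one term at a time, as is done for $L^1$ in \cite{WW,CRS,MC}.

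\begin{THEO}\label{small}
A Banach space $X$ has the WLP in each of the following cases:
\begin{enumerate}
\item $\dens(X^*)<\nonSN$.
\item $X$ is $L$-embedded and $\dens(X)<\nonSN$.
\end{enumerate}
\end{THEO}

\begin{proof}
Let $\CC=(C_s)$ be a null system in $X$. By Proposition \ref{criterion} we have to show that $h_t=0$ for almost every $t$. In case (1) it suffices to apply Lemma \ref{guess} to a dense subset of $X^*$.

In case (2), let $K_s$ be the weak$^*$ closure of $C_s$ in $X^{**}$ and put $d_s=\sup_{z\in K_s}\dist(z,X)$. The set $C_s$ is symmetric and the norm is weak$^*$ lower semicontinuous. So, for $x\in X$ and $z\in K_s$,
\[
\sup_{y\in C_s}\|x+y\|\ge\max_\pm\|x\pm z\|=\max_\pm\|x\pm Pz\|+\|z-Pz\|\ge\|x\|+\dist(z,X).
\]
Thus $\sup_{y\in C_s}\|x+y\|\ge\|x\|+d_s$. Applying this successively to the nodes of $T_m$, we get $2^{-m}\sum_{s\in T_m}d_s\le\rho_m$. As $d_{t|m}$ is nonincreasing in $m$, it tends to $0$ for almost every $t$. For such $t$ the set $K_t=\bigcap_mK_{t|m}$ is contained in $X$.

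By weak$^*$ compactness, $h_t(x^*)=\max_{z\in K_t}z(x^*)$. Choose a set $G\subseteq X^*$ of cardinality less than $\nonSN$ which separates the points of $X$. By Lemma \ref{guess}, for almost every $t$ all the elements of $G$ vanish on $K_t$. Hence $K_t=\{0\}$ and $h_t=0$ for almost every $t$.
\end{proof}

In particular, every separable $L$-embedded space has the WLP. The next corollary contains the answer to \cite[Problem 3.2]{Rod}.

\begin{CORO}\label{threshold}
Let $X$ be a space $c_0(\kappa)$, a space $L^1(\lambda)$ with $\lambda$ a probability, or a superreflexive space. Then $X$ has the WLP if and only if $\dens(X)<\nonSN$.
\end{CORO}

\begin{proof}
Sufficiency follows from Theorem \ref{small}. Necessity is proved in \cite[Theorems 2.8 and 2.12]{MC} for $c_0(\kappa)$, for $L^1(\lambda)$, and for $\ell_p(\kappa)$ with $1<p<\infty$.

Let $X$ be superreflexive with $\dens(X)\ge\kappa:=\nonSN$. We reduce this case to that of $\ell_p(\kappa)$ by a standard argument. By \cite{Pisier} we may renorm $X$ so that, for some $1<p\le2$ and some $C$,
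\[
\|x+y\|^p+\|x-y\|^p\le2\|x\|^p+C\|y\|^p\qquad(x,y\in X).
\]
We choose unit vectors $x_\alpha$, for $\alpha<\kappa$, by transfinite induction. The span $X_\alpha$ of $\{x_\beta:\beta<\alpha\}$ is $1$-normed by fewer than $\kappa$ functionals in $B_{X^*}$. Since $X$ is reflexive, these functionals vanish simultaneously at some unit vector $x_\alpha$. For $x\in X_\alpha$ and $r\in\R$ we then have $\|x\pm rx_\alpha\|\ge\|x\|$, and therefore $\|x+rx_\alpha\|^p\le\|x\|^p+C|r|^p$.

The last inequality shows that $e_\alpha\mapsto x_\alpha$ extends to an operator $U\colon\ell_p(\kappa)\to X$. The one before it shows that the coordinate functionals of $(x_\alpha)$ are bounded on its span, so $U$ is injective. By weak compactness, $U$ is a weak homeomorphism on bounded sets. Thus, if $f\colon[0,1]\to\ell_p(\kappa)$ is Riemann integrable and not weakly continuous a.e., the same is true of $Uf$.
\end{proof}

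\section{The weak Lebesgue property does not pass to Bochner spaces}

In view of \cite{WW} and \cite{CRS}, one might expect $L^1([0,1],X)$ to have the WLP whenever $X$ is separable and has it. We show that this is false.

Define a strict partial order on $T$ by
\[
s\lhd u\iff|s|<|u|\ \text{ and }\ a(s)\le a(u).
\]
In this section a \emph{chain} is a subset of $T$ totally ordered by $\lhd$. The initial segments of a branch form a chain, but a chain may also jump to the right as it goes up. Let $Z$ be the completion of $c_{00}(T)$ under the norm
\[
\|x\|=\sup\Big\{\sum_{s\in F}|x(s)|:F\text{ is a chain}\Big\}.
\]
The unit vectors $(e_s)_{s\in T}$ form a normalized $1$-unconditional basis of $Z$, with coordinate functionals $e_s^*$. The order $\lhd$ is a variant of Sierpi\'nski's intersection of two linear orders, and a Banach space built on the latter is studied in \cite{BFP}.

The example rests on the following contrast. Finitely many infinite chains can always be arranged so that far pieces of them join into a single chain, whereas a random arrangement of finitely many nodes has only short chains.

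\begin{THEO}\label{bochner}
The space $Z$ has the WLP, but $L^p([0,1],Z)$ fails the WLP for every $1\le p<\infty$.
\end{THEO}

\begin{proof}
\emph{The space $Z$ has the WLP.} By Theorem \ref{tree} it is enough to show that $Z$ contains no Riemann tree. Suppose that $(x_s)$ is one, with constant $\eps$ in (R1). We fix $m$ and prove that $r_m\ge\eps/4$, which contradicts (R2).

Apply \eqref{dual} to the null system generated by the tree and to the countably many functionals $e_s^*$. It shows that $(x_{t|n})_n$ tends to $0$ coordinatewise for almost every $t$. For each $\sigma\in T_m$ choose such a branch $t\in[\sigma]$ and put $z_n^\sigma=x_{t|(m+n)}$.

The set $\mathcal F$ of all chains is a compact subset of $\{0,1\}^T$. Fix $\sigma$. The functions $g_n(F)=\sum_{s\in F}|z_n^\sigma(s)|$ are continuous on $\mathcal F$ and uniformly bounded. By (R1), every convex combination of them has supremum at least $\eps$. If $(g_n-\eps/2)^+$ tended to $0$ pointwise, it would be weakly null in $C(\mathcal F)$, and Mazur's theorem would give a convex combination of the $g_n$ with supremum less than $\eps$. So there is a chain $F_\sigma$ with
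\begin{equation}\label{heavy}
\limsup_n\sum_{s\in F_\sigma}|z_n^\sigma(s)|>\frac\eps2 .
\end{equation}
Since $(z_n^\sigma)_n$ is coordinatewise null, $F_\sigma$ is infinite and \eqref{heavy} holds for all its cofinite subsets.

Along $F_\sigma$ the values $a(s)$ are nondecreasing. Let $\xi_\sigma$ be their supremum. Enumerate $T_m$ as $\sigma_1,\dots,\sigma_N$ so that $\xi_{\sigma_1}\le\dots\le\xi_{\sigma_N}$. In case of a tie, we list first the nodes for which the supremum is not attained. Then
\begin{equation}\label{concat}
\text{if $i<j$ and $s\in F_{\sigma_i}$, then $s\lhd u$ for all but finitely many $u\in F_{\sigma_j}$.}
\end{equation}
This is clear if $a(s)<\xi_{\sigma_j}$. Otherwise $a(s)=\xi_{\sigma_i}=\xi_{\sigma_j}$. In that case the supremum is attained on $F_{\sigma_i}$, hence on $F_{\sigma_j}$, and $a(u)=a(s)$ for all but finitely many $u\in F_{\sigma_j}$.

Let $P_l$ be the projection of $Z$ onto the span of $\{e_s:|s|<l\}$. We choose inductively integers $0=l_0<l_1<\dots<l_N$, terms $z_j$ of the sequences $(z_n^{\sigma_j})_n$, and finite sets $G_j\subseteq F_{\sigma_j}$. At step $j$, let $F'$ be the set of nodes of $F_{\sigma_j}$ which have length at least $l_{j-1}$ and are $\lhd$-above all the nodes of $G_1\cup\dots\cup G_{j-1}$. By \eqref{concat}, $F'$ is cofinite in $F_{\sigma_j}$. So we can choose $z_j$ and a finite set $G_j\subseteq F'$ with
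\[
\|P_{l_{j-1}}z_j\|<\frac\eps8,\qquad\sum_{s\in G_j}|z_j(s)|>\frac\eps2 .
\]
Then we take $l_j$ larger than the lengths of all the nodes of $G_j$ and such that $\|z_j-P_{l_j}z_j\|<\eps/8$.

The union of the $G_j$ is a chain, so the functional
\[
x^*=\sum_{j=1}^N\sum_{s\in G_j}\operatorname{sign}(z_j(s))\,e_s^*
\]
has norm at most $1$. For every $j$ we have $x^*(z_j)\ge\eps/2-\eps/8-\eps/8=\eps/4$. Since $z_j=x_u$ for some $u\succeq\sigma_j$, it follows that $r_m\ge\eps/4$.

\smallskip
\emph{The space $L^p([0,1],Z)$ fails the WLP.} Let $\Omega$ be the set of all sequences $\omega=(\pi_n)_{n\ge1}$, where $\pi_n$ is a permutation of $T_n$, with the product $\mathbb P$ of the uniform probabilities. This is an atomless standard probability space, so we may work in $L^p(\Omega,Z)$. Each $\sigma\in T_{q_n}$ is a concatenation $b_1\cat\cdots\cat b_n$ with $b_j\in T_j$. Put
\[
\omega(\sigma)=\pi_1(b_1)\cat\cdots\cat\pi_n(b_n),\qquad y_\sigma(\omega)=e_{\omega(\sigma)} .
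\]
Each $y_\sigma$ is a simple function of norm one. We verify the hypotheses of Lemma \ref{blocks}.

For fixed $t$ and $\omega$, the nodes $\omega(t|q_n)$ lie on a branch. So every convex combination of the functions $y_{t|q_n}$ has norm one at each $\omega$, and (a) holds.

To prove (b), fix $\sigma\in T_{q_{n-1}}$, signs $\theta_b$, and nodes $u_b\in D$ extending $\sigma\cat b$, for $b\in T_n$. Put $N=2^n$. The number
\[
L(\omega)=\Big\|\sum_{b\in T_n}\theta_by_{u_b}(\omega)\Big\|
\]
is the largest size of a set $B\subseteq T_n$ such that $\{\omega(u_b):b\in B\}$ is a chain. The node $\omega(u_b)$ has length $|u_b|$, which does not depend on $\omega$, and it extends $\omega(\sigma)\cat\pi_n(b)$. Hence $B$ gives a chain only if the lengths $|u_b|$, for $b\in B$, are distinct and the nodes $\pi_n(b)$ appear lexicographically in the order of these lengths. If $B$ has $j$ elements, this has probability at most $1/j!$.

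The usual first moment bound for increasing subsequences of a random permutation (see \cite{Hammersley}) now gives, for $j=\lceil2e\sqrt N\rceil$,
\[
\mathbb P(L\ge j)\le\binom Nj\frac1{j!}\le\Big(\frac{e^2N}{j^2}\Big)^j\le4^{-j}.
\]
Since $L\le N$, we get $\|L\|_{L^p(\Omega)}\le j+N4^{-j/p}$. This bound depends only on $n$ and $p$, and it is $o(N)$ as $n\to\infty$. So (b) holds, $L^p(\Omega,Z)$ contains a Riemann tree, and Theorem \ref{tree} completes the proof.
\end{proof}

\end{document}
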